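# The critical behavior of empirical incomplete transportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal incomplete transportation from a uniform sample of size $n$ to its parent law may discard a fraction $\alpha$ of the sample. We determine how its quadratic cost turns into the classical one as $\alpha\to0$, in every dimension $d$. The normalized cost blows up like $\alpha^{-2}$ for $d=1$ and like $\frac1{2\pi}\log(1/\alpha)$ for $d=2$. In higher dimension, trimming saves an amount of order $\alpha^{2/3}$ for $d=3$, $\alpha\log(1/\alpha)$ for $d=4$ and $\alpha(\log(1/\alpha))^{2/d}$ for $d\ge5$. The leading constants are identified for $d\le4$. Below the critical dimension four, the transition takes place at $\alpha$ of order $n^{-1/2}$, and its scaling limit is an obstacle problem driven by white noise. The proofs rest on a linearization of the Kantorovich potentials in the uniform norm.

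## 1. Introduction

Let $P$ and $Q$ be probabilities on the cube $[0,1]^d$ or on the flat torus $\mathbb R^d/\mathbb Z^d$. The least quadratic cost of moving one onto the other is
$$
\mathcal W_2^2(P,Q)=\min_\pi\int|x-y|^2\,d\pi(x,y),
$$
where $\pi$ ranges over their couplings. From now on $P$ is uniform and $P_n$ is the empirical measure of $n$ independent observations from $P$. Since the work of Ajtai, Komlós and Tusnády [1] and Talagrand [26], it is known that
$$
E\,\mathcal W_2^2(P_n,P)\asymp
\begin{cases}
n^{-1},& d=1,\\
n^{-1}\log n,& d=2,\\
n^{-2/d},& d\ge3.
\end{cases}\tag{1.1}
$$
Much more is now available. Ambrosio, Stra and Trevisan [4] found the constant in the plane, confirming a prediction of Caracciolo et al. [10]. Goldman and Trevisan [19] proved convergence of the normalized cost for $d\ge3$. Recent work covers other powers in the plane [5], boundary conditions [20] and fluctuations [13, 14].

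In the incomplete problem, supply exceeds demand and part of it may be left unused. This problem was studied by Caffarelli and McCann [9] and Figalli [15], and, with statistical applications in view, by Álvarez-Esteban et al. [2, 3]. We use the formulation of the last authors.

**Definition 1.1.** For $0\le\alpha<1$, the set $\mathcal R_\alpha(Q)$ of $\alpha$-trimmings of $Q$ consists of the probabilities $R\le Q/(1-\alpha)$. We put $\mathcal W_2(\mathcal R_\alpha(Q),P)=\min_{R\in\mathcal R_\alpha(Q)}\mathcal W_2(R,P)$.

Del Barrio and Matrán [11] showed that, for fixed $\alpha>0$, the distance $\mathcal W_2(\mathcal R_\alpha(P_n),P)$ is of order $n^{-1/d}$ in every dimension. Any fixed amount of trimming therefore removes the anomalies in (1.1), and the problem behaves like a nearest neighbor problem. This leaves open how the global character of classical transportation is recovered as $\alpha\to0$. Kanoria [21] obtained orders of magnitude for the related problem of matching with excess supply and linear cost. In dimension $d\ge3$, the order of the cost does not detect the transition at all.

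We answer the question for the quadratic cost. On the torus, set
$$
F_n(\alpha)=n^{2/d}\,E\,\mathcal W_2^2(\mathcal R_\alpha(P_n),P).
$$
Our main result, Theorem 4.5, states that whenever $\alpha\to0$ and $n\alpha^2\to\infty$,
$$
\begin{aligned}
F_n(\alpha)&\sim\kappa_1\,\alpha^{-2}, && d=1,\\
F_n(\alpha)&\sim\frac1{2\pi}\log\frac1\alpha, && d=2,\\
F_n(0)-F_n(\alpha)&\sim3\kappa_3\,\alpha^{2/3}, && d=3,\\
F_n(0)-F_n(\alpha)&\sim\frac1{\pi\sqrt2}\,\alpha\log\frac1\alpha, && d=4,\\
F_n(0)-F_n(\alpha)&\asymp\alpha\Big(\log\frac1\alpha\Big)^{2/d}, && d\ge5.
\end{aligned}\tag{1.2}
$$
The same asymptotics hold for $\lim_nF_n(\alpha)$, which is the same function on the cube and on the torus. Classical transportation is thus a critical point of the family of incomplete problems, and its upper critical dimension is four.

The constants $\kappa_d$ have a probabilistic description. For $d\le3$, let $H$ be the continuous centered Gaussian field on $\mathbb R^d$ with covariance
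$$
E\,H(y)H(y')=\int\frac{k_y(\omega)\overline{k_{y'}(\omega)}}{|\omega|^4}\,\frac{d\omega}{(2\pi)^d},
\qquad k_y(\omega)=e^{i\omega\cdot y}-1-i\,\omega\cdot y\,e^{-|\omega|^2/2}.
$$
Its Laplacian is white noise. Let $\beta$ be an independent standard Brownian motion started at $0$. Then
$$
\kappa_d=E\,\mathsf S(H),\qquad \mathsf S(f)=\sup_\tau E_\beta\big[f(\beta_\tau)-\tau/2\big],\tag{1.3}
$$
where $\tau$ runs over the integrable stopping times and $E_\beta$ averages over $\beta$ only. We will find that $\kappa_2=1/(4\pi)$.

Theorem 4.6 describes the window $\alpha=b/\sqrt n$. For $d\le3$,
$$
n\big[\mathcal W_2^2(P_n,P)-\mathcal W_2^2(\mathcal R_{b/\sqrt n}(P_n),P)\big]\ \to_w\ \min_{\psi\ge-\Delta^{-1}W}\int\big(|\nabla\psi|^2+2b\psi\big),\tag{1.4}
$$
where $W$ is white noise on the unit torus. Obstacle problems with such data were studied by Nualart and Tindel [25].

A scaling heuristic explains the exponents. At unit density, a region of side $\ell$ has spare capacity $\alpha\ell^d$ and fluctuations of size $\ell^{d/2}$. These balance at $\ell=\alpha^{-2/d}$. On that scale the Kantorovich potential fluctuates by $\ell^{2-d/2}$, and this is the saving per unit of discarded mass.

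To justify this picture we need to control the extreme values of the potentials, because the discarded mass sits where they are smallest. Theorem 3.5 does so. It establishes the linearization proposed in [10] in the uniform norm, both for the sample and for nearly optimal trimmings of it. The energy estimate behind it follows the approach to regularity of Goldman and Otto [18] and Goldman, Huesmann and Otto [16]; see also [17]. We give a direct proof of the version we need. We do not treat other costs, and for $d\ge5$ we obtain the exact order but not a constant.

Section 2 collects known facts. Section 3 compares incomplete transportation with a linear obstacle problem, first for $d=1$ and then in general. Section 4 analyzes that problem and proves (1.2) and (1.4).

The letters $c,C$ denote positive constants depending only on $d$, unless otherwise indicated. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $c\le x/y\le C$. Averages over a set $B$ are written $\operatorname{av}_B$, and $\bar f$ is the average over the torus. The ball of radius $R$ about $x$ is $B_R(x)$, and $\to_w$ denotes convergence in law.

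## 2. Preliminary results

We rescale to unit density. Let $L=n^{1/d}$ and $\mathbb T=\mathbb R^d/L\mathbb Z^d$. Let $\mu=\sum_{i\le n}\delta_{X_i}$, with $X_i$ i.i.d. uniform on $\mathbb T$. Objects on $\mathbb T$ are identified with their periodic lifts, and integrals are over $\mathbb T$ unless otherwise stated. Throughout, $a=\alpha/(1-\alpha)$.

For a finitely supported measure $\nu$ of mass $n$, let $\mathcal K(\nu)$ be the optimal cost of transporting Lebesgue measure to $\nu$, with cost function $\frac12|x-y|^2$. By Kantorovich duality [27],
$$
\mathcal K(\nu)=\max_w\Big\{\int\phi_w-\int w\,d\nu\Big\},\qquad
\phi_w(x)=\min_{y\in\operatorname{supp}\nu}\big\{w(y)+\tfrac12|x-y|^2\big\}.\tag{2.1}
$$
We normalize the optimal weights $w$ so that $\phi=\phi_w$ has mean zero. The optimal map $T(x)=x+v(x)$ is monotone, $v=-\nabla\phi$, and $w(Tx)=\phi(x)-\frac12|v(x)|^2$. The incomplete cost is
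$$
\mathcal K_n(\alpha)=\min_{\nu\le(1+a)\mu}\mathcal K(\nu)=\max_{w\ge0}\Big\{\int\phi_w-(1+a)\sum_iw_i\Big\},\tag{2.2}
$$
with $w_i=w(X_i)$. At the optimum, $X_i$ receives mass $1+a$ whenever $w_i>0$. Note that $F_n(\alpha)=2E\mathcal K_n(\alpha)/n$.

We use two results on the classical problem, from [4] and [26] respectively:
$$
F_n(0)\sim\frac{\log n}{4\pi}\quad(d=2),\qquad F_n(0)\le C\quad(d\ge3).\tag{2.3}
$$

Subscripts $t,\rho,r,\ell,\xi$ on a function or measure denote convolution with the Gaussian density $\gamma_t$ of covariance $t^2I$. If $f$ has mean zero, then $(\Delta^{-1}f)_\rho=-\int_\rho^\infty tf_t\,dt$. By the spectral gap of $\mathbb T$,
$$
\|(\Delta^{-1}f)_\rho\|_\infty\le\int_\rho^Lt\|f_t\|_\infty\,dt+CL^2\|f_L\|_\infty,\qquad \rho\le L.\tag{2.4}
$$
The Green function $G=\Delta^{-1}(\delta_0-1/n)$ satisfies $|\nabla G_t(z)|\le C(t+|z|)^{1-d}$. For $d\ge3$ it also satisfies $|G_t(z)|\le C(t+|z|)^{2-d}$. We set
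$$
h=\Delta^{-1}(\mu-1)=\sum_iG(\cdot-X_i),\qquad
r=\begin{cases}0,&d=1,\\ A\log n,&d=2,\\ A(\log n)^{1/d},&d\ge3,\end{cases}
$$
where $A=A(d)$ is a large constant.

We next recall the obstacle problem [7, 22]. Define
$$
\Lambda(\alpha;f)=\min_{\psi\ge-f}\int\Big(\tfrac12|\nabla\psi|^2+\alpha\psi\Big),\qquad\Lambda_n(\alpha)=\Lambda(\alpha;h_r).
$$
The minimizer $\psi=\psi^\alpha$ for $\Lambda_n(\alpha)$ is the least function with $\psi\ge-h_r$ and $\Delta\psi\le\alpha$. Comparison with constants and with translates of $\psi$ gives
$$
\|\psi\|_\infty\le\|h_r\|_\infty,\qquad\|\nabla\psi\|_\infty\le\|\nabla h_r\|_\infty.\tag{2.5}
$$
Put $u=\psi+h_r\ge0$ and $s=\alpha-\Delta\psi$. Then $s$ is a nonnegative measure of mass $\alpha n$ carried by $\{u=0\}$. For $d\ge2$ it has density $(\alpha+\Delta h_r)I_{\{u=0\}}$. In particular,
$$
\int h_r\,s=-\int\psi\,s=-\alpha\int\psi-\int|\nabla\psi|^2.\tag{2.6}
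$$
The function $\Lambda_n$ is concave, vanishes at $0$ and has derivative $\int\psi^\alpha$. Stationarity and the optimal stopping representation of $\psi^\alpha$ give
$$
\frac{E\Lambda_n(\alpha)}n=\int_0^\alpha E\psi^b(0)\,db,\qquad
\psi^\alpha(0)=\sup_\tau E_\beta\big[-h_r(\beta_\tau)-\alpha\tau/2\big].\tag{2.7}
$$

Finally, consider a class of functions with $\|f\|_2\le S$ and $\|f\|_\infty\le b$, and let $Z=\sup_f\int f\,d(\mu-1)$. The Talagrand–Bousquet inequalities [8, Theorems 11.10 and 12.5] state that, with $\Sigma=S^2+b\,EZ$,
$$
\operatorname{Var}Z\le C\Sigma,\qquad \Pr\big(Z>EZ+C\sqrt{\Sigma x}+Cbx\big)\le e^{-x}.\tag{2.8}
$$
For a single function this is Bernstein's inequality.

## 3. Linearization

On the circle the problem is exactly linear.

**Lemma 3.1.** *If $d=1$, then $\mathcal K_n(0)=\Lambda_n(1)$ and $\mathcal K_n(\alpha)=(1+a)^2\big(\Lambda_n(1)-\Lambda_n(\alpha)\big)$.*

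*Proof.* Monotone rearrangement gives $\mathcal K(\nu)=\frac12\int|g'|^2$, where $g=\Delta^{-1}(\nu-1)$. Since $(-h)''\le1$, we have $\psi^1=-h$, and the first identity follows.

The competitors in (2.2) are $\nu=(1+a)(\mu-\sigma)$, with $0\le\sigma\le\mu$ of mass $\alpha n$. For them,
$$
\nu-1=(1+a)(\mu-1+\alpha-\sigma).\tag{3.1}
$$
Drop the constraint $\sigma\le\mu$ for a moment. The cost is convex in $\sigma$. At $\sigma=s$ its first variation is a positive multiple of $u-\bar u$, which is minimal on the support of $s$. Hence $s$ is a minimizer.

Now $u''=\mu-1+\alpha-s$, so $u$ is strictly concave between sample points and can vanish only at those points. At a zero of $u$, the jump $1-s(\{X_i\})$ of $u'$ is nonnegative. Thus $s\le\mu$. By (2.6), $\frac12\int|u'|^2=\frac12\int|h'|^2-\Lambda_n(\alpha)$. ∎

For the rest of this section $d\ge2$. Given $\nu$ as in (2.1), let $g=\Delta^{-1}(\nu-1)$ and $V=\|v\|_\infty$, and put
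$$
\mathcal E(R)=\sup_x\operatorname{av}_{B_R(x)}|v|^2,\qquad
\mathcal D(R,\rho)=\sup_x\operatorname{av}_{B_R(x)}|\nabla g_\rho|^2 .
$$
Define a distribution $\Xi$ by
$$
\langle\Xi,f\rangle=\int\big[f(x+v)-f(x)-\nabla f(x)\cdot v\big]\,dx.
$$
Since $T$ transports Lebesgue measure to $\nu$, and by Taylor's formula,
$$
\phi=g-\Delta^{-1}\Xi,\qquad t^2\|\Xi_t\|_\infty+t^3\|\nabla\Xi_t\|_\infty\le C\mathcal E(t)\quad(t\ge cV).\tag{3.2}
$$

**Lemma 3.2.** *There is $K=K(d)$ such that, for all $R\ge KV$ and $\rho>0$,*
$$
\mathcal E(R)\le C\big(\rho^2+\mathcal D(R,\rho)\big),\qquad V\le C\big(\rho+\|\nabla g_\rho\|_\infty\big).
$$

*Proof.* We will choose $\varepsilon$ small, and then $K\ge1/\varepsilon$. As $\mathcal E(R)\le V^2\le R^2$, we may assume in the first inequality that $\rho\le\varepsilon R/2$.

In this proof we integrate over $\mathbb R^d$. Fix $x_0$ and put
$$
\eta(x)=\exp\Big(-\sqrt{1+|x-x_0|^2/R^2}\Big),\qquad \tilde\phi=\phi-\phi_{\varepsilon R}(x_0),\qquad f=\eta\tilde\phi .
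$$
We compute $\int f_\rho\,d\nu$ in two ways. Since $\nu_\rho=1+\Delta g_\rho$, it equals $\int f-\int\nabla f\cdot\nabla g_\rho$. It also equals $\int Ef(Tx+\rho N)\,dx$, with $N$ a standard Gaussian vector, and (2.1) gives
$$
\phi(Tx+\rho N)\le\phi(x)-\tfrac12|v(x)|^2+\tfrac12\rho^2|N|^2 .
$$
The function $\hat\eta(x)=E\eta(Tx+\rho N)$ satisfies $\hat\eta\ge c\eta$ and $|\hat\eta-\eta|\le C\eta(|v|+\rho)/R$. Comparing the two expressions,
$$
c\int\eta|v|^2\le C\rho^2R^d+C\int\eta\,(|v|+\rho)\frac{|\tilde\phi|}R+\int\eta\Big(|v|+\frac{|\tilde\phi|}R\Big)|\nabla g_\rho| .
$$
By Young's inequality,
$$
\int\eta|v|^2\le CR^d\big(\rho^2+\mathcal D(R,\rho)\big)+CR^{-2}\int\eta\,\tilde\phi^2 .
$$
We have
$$
\int\eta|\phi-\phi_{\varepsilon R}|^2\le C\varepsilon^2R^2\int\eta|v|^2,\qquad
|\phi_{\varepsilon R}(x)-\phi_{\varepsilon R}(x_0)|\le|x-x_0|\,\|\nabla\phi_{\varepsilon R}\|_\infty .
$$
Fix $\varepsilon$ so small that the first of these terms is absorbed. Then
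$$
\mathcal E(R)\le C\big(\rho^2+\mathcal D(R,\rho)+\|\nabla\phi_{\varepsilon R}\|_\infty^2\big).
$$
For $t\ge\varepsilon R$ we have $\mathcal E(t)\le C\mathcal E(R)$. Hence (3.2) gives
$$
\|\nabla\phi_{\varepsilon R}\|_\infty\le\|\nabla g_{\varepsilon R}\|_\infty+C\int_{\varepsilon R}^\infty\frac{\mathcal E(t)}{t^2}\,dt
\le C\sqrt{\mathcal D(R,\rho)}+C\,\frac{\mathcal E(R)}R .
$$
Since $\mathcal E(R)^2/R^2\le\mathcal E(R)/K^2$, the first inequality follows for large $K$.

For the second, monotonicity gives $v(x')\cdot(x'-x)\ge v(x)\cdot(x'-x)-|x'-x|^2$. Consequently $|v(x')|\ge|v(x)|/4$ on the ball with center $x+v(x)/4$ and radius $|v(x)|/16$. Thus $V^2\le C\mathcal E(KV)$, and the first inequality applies. ∎

Fix a smooth radial probability density $\chi$ supported in the unit ball, and a small $\delta=\delta(d)$. Let $\mathcal G$ be the translation invariant event on which the following hold.

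- $\|\nabla h_r\|_\infty\le r$ and $\|\mu_r-1\|_\infty\le\delta$.
- $\big|r^{-d}\int f((y-x)/r)\,(\mu-1)(dy)\big|\le\delta$ for all $x$ and for $f=\chi,\ z_i\chi,\ z_iz_j\chi$.
- $\|h_r\|_\infty\le C\log n$ if $d=4$, and $\|h_r\|_\infty\le Cr^2$ if $d\ge5$.

Apply Bernstein's inequality, with the bounds on $G_r$, at the points of a net of polynomial size. For large $A$ and $n$ this gives $\Pr(\mathcal G^c)\le n^{-10}$. On $\mathcal G$ we have $\mu(B_R(x))\le CR^d$ for all $R\ge r$.

We now convert the solution of the obstacle problem into a trimming of the sample.

**Lemma 3.3.** *On $\mathcal G$, for $\alpha\le1/\log n$ and $n$ large, there is a measure $\sigma\le\mu/2$, obtained from $s$ by moving mass a distance at most $r$, with the following properties. For $\nu=(1+a)(\mu-\sigma)$ and $g=\Delta^{-1}(\nu-1)$,*
$$
\|g_r-(1+a)(u-\bar u)\|_\infty\le Cr^2,\qquad\|\nabla g_r\|_\infty\le Cr,
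$$
*and $|\nu-\mu|(B_R(x))\le CR^d(\alpha+r/R)$ for all $x$ and all $R\ge r$.*

*Proof.* Write $z=(y-x)/r$. The matrix $r^{-d}\int\chi(z)(1,z)(1,z)^{\top}\mu(dy)$ is within $C\delta$ of a fixed positive diagonal matrix whose first entry is $1$. So there is an affine function $l_x$, with values in $[1/2,2]$ on the unit ball, such that
$$
k(x,dy)=r^{-d}\chi(z)\,l_x(z)\,\mu(dy)
$$
is a probability with barycenter $x$. Put $\sigma=\int s(x)k(x,\cdot)\,dx$. Since $s\le\alpha+\delta$, we have $\sigma\le2(\alpha+\delta)\mu\le\mu/2$.

By (2.5), for $t\ge r$,
$$
\operatorname{av}_{B_t(x)}s\le C\|\alpha-\Delta\psi_t\|_\infty\le C(\alpha+r/t).
$$
This proves the last assertion. Because $k(x,\cdot)$ has barycenter $x$, a second order Taylor expansion gives
$$
t^2\|(s-\sigma)_t\|_\infty+t^3\|\nabla(s-\sigma)_t\|_\infty\le Cr^2(\alpha+r/t).
$$
Therefore $\zeta=\Delta^{-1}(s-\sigma)$ satisfies $\|\nabla\zeta_r\|_\infty\le Cr$ and, by (2.4), $\|\zeta_r\|_\infty\le Cr^2(1+\alpha\log n)$. By (3.1), $g=(1+a)(h+\psi-\bar\psi+\zeta)$. It remains to note that $\|\psi_r-\psi\|_\infty\le Cr^2$. ∎

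For $\theta\in[0,1]$, let $\nu^\theta=(1-\theta)\mu+\theta\nu$, with $\nu$ as in Lemma 3.3. We write $g^\theta,\phi^\theta,w^\theta,v^\theta,\Xi^\theta$ for the associated objects. All these measures have the same support as $\mu$. By Lemma 3.2, $\|v^\theta\|_\infty\le Cr$. It follows that $\phi^\theta$ is $Cr$-Lipschitz and that $|w_i^\theta-\phi^\theta(X_i)|\le Cr^2$. Then (2.4) and (3.2) give
$$
\begin{aligned}
\mathrm{Err}^\theta&:=\|\phi^\theta-g_r^\theta\|_\infty+\max_i|w_i^\theta-g_r^\theta(X_i)|\\
&\le Cr^2+\int_r^Lt\|\Xi_t^\theta\|_\infty\,dt+CL^2\|\Xi_L^\theta\|_\infty\le Cr^2\log n .
\end{aligned}\tag{3.3}
$$

This suffices for $d\le3$. For $d\ge4$ we must show that large scales contribute almost nothing to the integral. The reason is that the displacement is nearly a local function of the data.

**Lemma 3.4.** *Let $Q$ be a cube of side $R\in[r^2,L/3]$, and let $3Q$ be its concentric dilation. Suppose that $\nu$ and $\nu'$ have the same support in $3Q$, with at most $Cr^d$ points in any ball of radius $r$. Suppose also that their displacements are bounded by $Cr$ and their weights by $(\log n)^C$. Then, for large $n$,*
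$$
\operatorname{av}_Q|v-v'|\le(\log n)^{C}\varepsilon,\qquad\text{where }\ \varepsilon^3=R^{-1}+R^{-d}|\nu-\nu'|(3Q).
$$

*Proof.* For $x\in2Q$, consider the nonnegative quantities
$$
\Gamma(x)=\tfrac12|x-T'x|^2+w(T'x)-\phi(x),\qquad
\Gamma'(x)=\tfrac12|x-Tx|^2+w'(Tx)-\phi'(x).
$$
With $f=w-w'$ we have $\Gamma+\Gamma'=f\circ T'-f\circ T$. Let $\eta\ge0$ equal $1$ on $Q$, vanish outside $2Q$ and have gradient at most $C/R$. Then
$$
\int_Q\Gamma\le\int\eta\,(f\circ T'-f\circ T)=\int\eta f\,d(\nu'-\nu)+O\big(\|f\|_\infty rR^{d-1}\big)\le(\log n)^CR^d\varepsilon^3 .
$$
So $\Gamma>\varepsilon^2$ on a fraction at most $(\log n)^C\varepsilon$ of $Q$.

On the set where $Tx=y$ and $T'x=y'$, the function $\Gamma$ is affine with gradient $y-y'$. If $|y-y'|\ge\varepsilon$, the part of this set where $\Gamma\le\varepsilon^2$ lies in a slab of width $\varepsilon$ inside a ball of radius $Cr$. At most $CR^dr^d$ pairs $(y,y')$ occur. Hence $|v-v'|\le\varepsilon$ outside a fraction $(\log n)^C\varepsilon$ of $Q$. Everywhere, $|v-v'|\le Cr$. ∎

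Put $\varepsilon_n=r^2\log n$ for $d=2,3$, and $\varepsilon_n=r^2\log\log n$ for $d\ge4$.

**Theorem 3.5.** *There are $C_0=C_0(d)$ and an event of probability at least $1-Cn^{-10}$ on which*
$$
\mathrm{Err}^\theta\le C\varepsilon_n\qquad\text{for all }\alpha\le(\log n)^{-C_0}\text{ and }\theta\in[0,1].
$$
*If $d\ge4$, the potentials of the untrimmed sample satisfy $\mathrm{Err}^0\le Cr^2$ on this event.*

In the original units, the last bound says that the Kantorovich potential of $P_n$ is uniformly within $C(\log n/n)^{2/d}$ of its smoothed linearization.

*Proof.* By (3.3) we may assume $d\ge4$. On $\mathcal G$, (2.5) and Lemma 3.3 give $\|g_r^\theta\|_\infty\le C\log n$. By (3.3), all the weights $w^\theta_i$ are then at most $(\log n)^C$ in absolute value.

Consider scales $t$ in a dyadic interval, with $r^5\le t\le L$. Partition $\mathbb T$ into equal cubes $Q$ of side $R\asymp\sqrt t$, and let $m_Q^\theta=\operatorname{av}_Qv^\theta\otimes v^\theta$. Fix $x_0$, and let $A_Q$ be the integral over $Q$ of the periodization of $t^2D^2\gamma_t(\cdot-x_0)$. Then
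$$
\sum_QA_Q=0,\qquad\sum_Q|A_Q|\le C,\qquad\max_Q|A_Q|\le C(R/t)^d .
$$
Taylor's formula gives
$$
t^2\Xi_t^\theta(x_0)=\tfrac12\sum_QA_Q:m_Q^\theta+O(r^2R/t).
$$

Let $\hat m_Q$ be the conditional expectation of $m_Q^0$ given $\mu|_{3Q}$, under the law conditioned on $\mathcal G$. We can take it to be one fixed function of the translated configuration in $3Q$, defined for all configurations and bounded by $Cr^2$. Apply Lemma 3.4 first to $\nu^\theta$ and $\mu$, and then to two samples in $\mathcal G$ that agree on $3Q$. Almost surely on $\mathcal G$, we obtain
$$
|m_Q^\theta-\hat m_Q|\le(\log n)^C(\alpha+1/R)^{1/3}.
$$

Suppose for a moment that $\mu$ is a Poisson process of unit intensity. The $\hat m_Q$ are then identically distributed, so $\sum_QA_Q:\hat m_Q$ has mean zero. They also split into a bounded number of families of independent variables. By Hoeffding's inequality and a net in $(x_0,t)$,
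$$
\Big|\sum_QA_Q:\hat m_Q\Big|\le Cr^2(R/t)^{d/2}\sqrt{\log n}\qquad\text{for all }x_0\text{ and }t,
$$
outside an event of probability $n^{-11}$. Conditioning the Poisson process to have $n$ points multiplies this probability by at most $C\sqrt n$. Thus, for the i.i.d. sample, with the required probability,
$$
t^2\|\Xi_t^\theta\|_\infty\le(\log n)^C\big(t^{-1/6}+\alpha^{1/3}\big),\qquad r^5\le t\le L .
$$
Choose $C_0$ large and put $R_0=(\log n)^{C_0}$. The scales $t\ge R_0$ contribute $O(1)$ to (3.3), so
$$
\mathrm{Err}^\theta\le Cr^2+C\int_r^{R_0}\mathcal E^\theta(t)\,\frac{dt}t\le Cr^2\log\log n .\tag{3.4}
$$

For $\theta=0$ we improve the bound on $\mathcal E$. Let $r\le R\le R_0$ and $\rho\ge1$. The norm $\|\nabla h_\rho\|_{L^2(B_R(x))}$ is the supremum of $\int f\,d(\mu-1)$ over $f=\Delta^{-1}\operatorname{div}U_\rho$, where $U$ is a vector field supported in $B_R(x)$ with $\|U\|_2\le1$. The mean of this norm is at most $CR^{d/2}$. Moreover,
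$$
\|f\|_\infty\le\|\nabla G_\rho\|_2\le C\rho^{1-d/2},\qquad
\|f\|_2\le C\|U\|_{2d/(d+2)}\le CR,
$$
the second bound being Sobolev's inequality.

Take $\rho=\max(1,r^2/R)$ and recall that $\log n\le r^d$. By (2.8), with probability at least $1-n^{-10}$ and for all dyadic $R$,
$$
\mathcal D(R,\rho)\le C\big(1+R^{2-d}r^d+\rho^{2-d}r^{2d}R^{-d}\big)\le C(1+r^4/R^2).
$$
Lemma 3.2 now gives $\mathcal E^0(R)\le C(1+r^4/R^2)$. For $R\le KV$ this holds simply because $V\le Cr$. The integral in (3.4) is therefore at most $C(r^2+\log\log n)\le Cr^2$. ∎

We can now compare the two variational problems.

**Theorem 3.6.** *On the event of Theorem 3.5, for all $\alpha\le(\log n)^{-C_0}$,*
$$
\big|\mathcal K_n(0)-\mathcal K_n(\alpha)-\Lambda_n(\alpha)\big|\le C\alpha n\,\varepsilon_n .
$$

*Proof.* We first show that the trimming $\nu$ of Lemma 3.3 is nearly optimal. Its weights satisfy $w^1_i=(1+a)(u(X_i)-\bar u)+O(\varepsilon_n)$. Adding a constant, we obtain optimal weights $\tilde w$ for $\nu$ with
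$$
0\le\tilde w_i\le(1+a)u(X_i)+C\varepsilon_n .
$$
The support of $\sigma$ lies within distance $r$ of $\{u=0\}$, and $u$ is $2r$-Lipschitz. So $\tilde w\le C\varepsilon_n$ on that support. Using $\tilde w$ in (2.2),
$$
\mathcal K(\nu)\ge\mathcal K_n(\alpha)\ge\mathcal K(\nu)-(1+a)\int\tilde w\,d\sigma\ge\mathcal K(\nu)-C\alpha n\varepsilon_n .
$$

Next, $\theta\mapsto\mathcal K(\nu^\theta)$ is convex, with subgradient $-\int w^\theta\,d(\nu-\mu)$. The measure $\nu-\mu=a\mu-(1+a)\sigma$ has total variation at most $2an$, and $g^\theta$ is affine in $\theta$. Theorem 3.5 therefore gives
$$
\mathcal K(\nu)-\mathcal K(\mu)=-a\int\Phi\,d\mu+(1+a)\int\Phi\,d\sigma+O(\alpha n\varepsilon_n),\qquad\Phi=\tfrac12(h_r+g^1_r).
$$
The function $\Phi$ has mean zero and is $Cr$-Lipschitz. Hence
$$
\int\Phi\,d\mu=-\int\nabla\Phi\cdot\nabla h_r+O(nr^2)=O(nr^2),\qquad
\int\Phi\,d\sigma=\int\Phi s+O(\alpha nr^2).
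$$
Every $Cr$-Lipschitz function $f$ of mean zero satisfies $\int fs=\int\nabla f\cdot\nabla\psi=O(nr^2)$. By Lemma 3.3,
$$
\Phi=h_r+\tfrac12(\psi-\bar\psi)+\tfrac a2(u-\bar u)+O(r^2).
$$
Thus all terms carrying a factor $a$ are $O(\alpha nr^2)$. By (2.6), what remains is
$$
\int h_rs+\tfrac12\int(\psi-\bar\psi)s=-\alpha\int\psi-\tfrac12\int|\nabla\psi|^2=-\Lambda_n(\alpha).\qquad∎
$$

## 4. Critical rates

We begin with the obstacle problem below the critical dimension.

**Lemma 4.1.** *Let $d\le3$. Then $0<\kappa_d<\infty$, and the following hold.*

(i) *$E\psi^\alpha(0)\le C\max(\alpha,n^{-1/2})^{1-4/d}$ for $\alpha\le1$.*

(ii) *If $\alpha\to0$, $n\alpha^2\to\infty$ and $r\alpha^{2/d}\to0$, then $E\psi^\alpha(0)\sim\kappa_d\,\alpha^{1-4/d}$.*

(iii) *$L^{d/2-2}h_r(L\,\cdot)\to_w\Delta^{-1}W$ in the uniform norm on the unit torus.*

*Proof.* Let $n^{-1/2}\le\alpha\le1$ and $\ell=\alpha^{-2/d}$, so that $1\le\ell\le L$. Put
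$$
H_n(y)=-\ell^{d/2-2}\big[h_r(\ell y)-h_r(0)-\ell y\cdot\nabla(h_r)_\ell(0)\big].
$$
Adding a linear function to $f$ does not change $\mathsf S(f)$, and $Eh_r(0)=0$. So (2.7) and Brownian scaling give
$$
E\psi^\alpha(0)=\alpha^{1-4/d}\,E\,\mathsf S(H_n).
$$

Let $\|f\|_*=\sup_y|f(y)|(1+|y|)^{-7/4}$. Since $E_\beta|\beta_\tau|^2=d\,E_\beta\tau$,
$$
E_\beta|f(\beta_\tau)|\le C\|f\|_*(1+E_\beta\tau)^{7/8}.
$$
The supremum in (1.3) can therefore be restricted to $E_\beta\tau\le C(1+\|f\|_*)^8$. It follows that $\mathsf S$ is locally Lipschitz for $\|\cdot\|_*$, and that $|\mathsf S(f)|\le C(1+\|f\|_*)^8$.

The increment $H_n(y)-H_n(y')$ is a sum of $n$ centered i.i.d. terms. Write $\delta_1=|y-y'|$ and $\delta_2=1+|y|+|y'|$. Its variance is
$$
\Big(\frac\ell L\Big)^d\sum_{0\ne\omega\in(2\pi\ell/L)\mathbb Z^d}\frac{|k_y(\omega)-k_{y'}(\omega)|^2}{|\omega|^4}\,e^{-(r/\ell)^2|\omega|^2}\le C(\delta_1+\delta_1^2\delta_2).
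$$
Here we used $|k_y-k_{y'}|\le C\delta_1|\omega|\min(1,\delta_2|\omega|)$ for $|\omega|\le1$, and $|k_y-k_{y'}|\le\min(2,\delta_1|\omega|)+\delta_1|\omega|e^{-|\omega|^2/2}$ otherwise. By the bounds on $G_r$, each of the $n$ terms is at most $C\ell^{-1/6}(\delta_1^{1/3}+\delta_1)$ in absolute value. Bernstein's inequality gives, for every $q$,
$$
\|H_n(y)-H_n(y')\|_{L^q}\le C_q\,\delta_1^{1/3}\delta_2^{7/6}.
$$

By Kolmogorov's criterion, $\sup_{B_R(0)}|H_n|$ has $L^q$ norm at most $C_qR^{3/2}$ for $R\ge1$. Moreover, the fields $H_n$ are tight for $\|\cdot\|_*$, with all moments of $\|H_n\|_*$ bounded. This proves (i) for $\alpha\ge n^{-1/2}$.

Under the hypotheses of (ii), the covariances converge to those of $H$ and the individual terms tend to zero. Thus $H_n\to_wH$, and (ii) follows by uniform integrability.

The same estimates, with $\ell=L$ and no affine correction, prove (iii). They also show that $E\|h_r\|_\infty\le CL^{2-d/2}$, which with (2.5) gives the rest of (i).

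Finally, $\mathsf S(H)\ge\max\big(0,\operatorname{av}_{\partial B_1(0)}H-1/(2d)\big)$, and the average is a nondegenerate Gaussian variable. Hence $\kappa_d>0$. ∎

In dimension four, $h$ is logarithmically correlated, like the critical membrane model [24]. The stopping problem then asks for the extreme values of $h$ along a Brownian path. We use the multiscale second moment method in the form given by Kistler [23].

**Lemma 4.2.** *Let $d=4$ and $\varsigma=(8\pi^2)^{-1/2}$. If $n^{-1/2}\le\alpha\le n^{-b}$ for some fixed $b>0$, then $E\Lambda_n(\alpha)/n\sim\varsigma\,\alpha\log(1/\alpha)$ as $n\to\infty$.*

*Proof.* Constants may depend on $b$. Put $\xi=\alpha^{-1/2}\le L$, $\lambda=\log\xi$ and $Y=h_\xi-h_r$. By Fourier expansion, for $r\le t,t'\le L$,
$$
\operatorname{Cov}\big(h_t(x),h_{t'}(y)\big)=\varsigma^2\log\frac L{\max(t,t',|x-y|)}+O(1).\tag{4.1}
$$
Let $f$ be a bounded linear combination of kernels $G_t(x-\cdot)$ with $t\ge r$. Then $\int f=0$, $\|f\|_\infty\le Cr^{-2}\to0$ and $\int f^2\le C\lambda$. Therefore
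$$
\log Ee^{\int f\,d\mu}=n\log\Big(1+\frac1n\int(e^f-1)\Big)=\frac12\int f^2+o(\lambda).\tag{4.2}
$$

For the upper bound, fix $\varepsilon>0$ and put $z=(2\varsigma+\varepsilon)\lambda$. Test $\Lambda_n$ with the function $\max(z-h_\xi,-h_r)$. This gives
$$
\frac{E\Lambda_n(\alpha)}n\le\alpha z+\alpha E(Y(0)-z)_++\tfrac12E|\nabla h_\xi(0)|^2+\tfrac12E\big[|\nabla h_r(0)|^2I_{\{Y(0)>z\}}\big].
$$
By (4.1), (4.2) and Chernoff's bound, $\Pr(Y(0)>z)\le\xi^{-2-c\varepsilon}$ for large $n$. All moments of $\nabla h_r(0)$ are bounded, and $E|\nabla h_\xi(0)|^2\le C\xi^{-2}$. By Hölder's inequality, the right side is $\alpha z+O(\alpha)$.

For the lower bound, concavity gives $E\Lambda_n(\alpha)/n\ge\alpha E\psi^\alpha(0)$. It suffices to show that $E\psi^\alpha(0)\ge(2\varsigma-o(1))\lambda$.

Fix an integer $k$. Put $\rho_j=r(\xi/r)^{1-j/k}$ and $Y^j=h_{\rho_{j-1}}-h_{\rho_j}$, so that $Y=\sum_{j=1}^kY^j$. By (4.1), each $Y^j(x)$ has variance $(1+o(1))\varsigma^2\lambda/k$. The covariance of $Y^j(x)$ and $Y^l(y)$ is $O(1)$ if $j\neq l$, and also if $j=l$ and $|x-y|\ge\rho_{j-1}$.

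Let $\mathcal A_x$ be the event that $Y^j(x)\ge2\varsigma\lambda/k$ for all $j$. By (4.2) and the Gärtner–Ellis theorem [12],
$$
\Pr(\mathcal A_x)=\xi^{-2+o(1)}.
$$
Chernoff's bound, applied to $\sum_{l\le k}Y^l(x)+\sum_{l>j}Y^l(y)$, gives
$$
\Pr(\mathcal A_x\cap\mathcal A_y)\le\xi^{-4+2j/k+o(1)}\qquad\text{if }|x-y|\ge\rho_j .
$$

Let $m=\lfloor\xi^2\rfloor$, and let $Z$ count the integers $1\le i\le m$ for which $\mathcal A_{\beta_i}$ occurs. For every path, $E[Z\mid\beta]=\xi^{o(1)}$. For $\rho\ge1$, the expected number of pairs $(i,i')$ with $\beta_i$ and $\beta_{i'}$ at distance less than $\rho$ in $\mathbb T$ is at most $C\xi^2\rho^2$. Summing over the scales $\rho_j$ gives $EZ^2\le\xi^{2/k+o(1)}$. By the Markov and Cauchy–Schwarz inequalities,
$$
\Pr(Z>0\mid\beta)\ge\xi^{-4/k}
$$
on a set of paths of probability $1-o(1)$.

For such a path, $M=\max_{i\le m}Y(\beta_i)$ is at least $2\varsigma\lambda$ with conditional probability at least $\xi^{-4/k}$. Given the path, (2.8) applies to $M$ with $\Sigma\le C\lambda$. Its tail bound forces $E[M\mid\beta]\ge(2\varsigma-C/\sqrt k)\lambda$. Its variance bound then shows that $M\ge z_k:=(2\varsigma-2C/\sqrt k)\lambda$ with probability $1-o(1)$.

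Let $\tau$ be the first integer time $i\ge1$ with $Y(\beta_i)\ge z_k$, or $m$ if that is smaller. Then
$$
EY(\beta_\tau)\ge(1-o(1))z_k-E|Y(\beta_m)|=(1-o(1))z_k-O(\sqrt\lambda).
$$
By Dynkin's formula, $|Eh_\xi(\beta_\tau)|\le\xi^2E|\mu_\xi(0)-1|\le C$. Also $\alpha\tau\le1$. Since $-h_r=Y-h_\xi$, (2.7) gives $E\psi^\alpha(0)\ge(1-o(1))z_k$. Now let $k\to\infty$. ∎

Above the critical dimension, the saving comes from rare dense clusters of sample points.

**Lemma 4.3.** *If $d\ge5$, $\alpha\le c$ and $n\alpha^2\ge1$, then $F_n(0)-F_n(\alpha)\ge c\,\alpha(\log(1/\alpha))^{2/d}$.*

*Proof.* By continuity we may assume that $n/(1+a)$ is not an integer. Let $w\ge0$ be optimal in (2.2), and let $\phi=\phi_w$.

We first show that adding points, each of capacity $1+a$, can only lower the weights. Let $w'$ be optimal after the addition, and suppose that $J=\{i\le n:w_i'>w_i\}$ is nonempty. Put
$$
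D(x)=\min_{i\in J}\big(w_i+\tfrac12|x-X_i|^2\big)-\min_{i\le n,\,i\notin J}\big(w_i+\tfrac12|x-X_i|^2\big).
$$
The new cells of the points in $J$ have total volume $(1+a)|J|$, and they lie in $\{D\le-\delta_0\}$ for some $\delta_0>0$. The old cells of these points cover $\{D<0\}$ and have total volume at most $(1+a)|J|$. So the open set $\{-\delta_0<D<0\}$ is empty. Since $\mathbb T$ is connected, $(1+a)|J|=n$, a contradiction.

Thus $\phi_{w'}\le\phi$. The same argument with no added points shows that $w$ is unique, so $\phi$ is stationary.

We have $\mathcal K_n(0)-\mathcal K_n(\alpha)\ge a\sum w_i$ and $\int\phi=\mathcal K_n(\alpha)+(1+a)\sum w_i$. In view of (2.3), it is enough to prove that $E\phi(0)\ge c_2\rho^2$, where $\rho=c_1(\log(1/\alpha))^{1/d}$ and $c_1,c_2$ are small constants.

Suppose not, and write $B=B_\rho(0)$. By Markov's inequality, with probability at least $1/2$,
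$$
\int_{B_{3\rho}(0)}\phi<\frac{\rho^2}8\,|B_{\rho/2}(0)|\qquad\text{and}\qquad\mu(B)\le4|B|.\tag{4.3}
$$
Add $m=\lceil2^d|B|\rceil+1$ independent uniform points. Let $\mu'$ be the enlarged sample and $\phi'$ its potential.

On (4.3), every point of $\mu'$ in $B$ has its cell inside $B_{2\rho}(0)$. Indeed, $\sqrt{2\phi'}$ is $1$-Lipschitz, and it is at least $|x-X_i|$ on the cell of $X_i$. A cell reaching distance $\rho$ from $X_i\in B$ would give a point of $B_{2\rho}(0)$ where $\phi'\ge\rho^2/2$. Then $\phi\ge\phi'\ge\rho^2/8$ on a ball of radius $\rho/2$ about that point, contrary to (4.3).

Let $\mathcal H$ be the event that $\mu'(B)\le m+4|B|$ and that at least one unit of capacity in $B$ is unused. We have shown that $\mathcal H$ occurs whenever (4.3) holds and all the added points fall in $B$. Summing over the subsets of size $m$ of the enlarged sample, by exchangeability,
$$
\frac12\binom{n+m}m\Big(\frac{|B|}n\Big)^m\le E\Big[\binom{\mu'(B)}mI_{\mathcal H}\Big]\le2^{m+4|B|}\Pr(\mathcal H).
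$$
Hence $\Pr(\mathcal H)\ge e^{-C\rho^d}\ge\alpha^{1/2}$ if $c_1$ is small.

On the other hand, the total unused capacity is $an+(1+a)m$. Stationarity gives $\Pr(\mathcal H)\le C(\alpha+m/n)|B|$. For small $\alpha$ the two bounds are incompatible. ∎

Theorem 3.6 requires $\alpha\le(\log n)^{-C_0}$. To reach larger samples we need a polynomial rate in the infinite volume limit. The argument is of a familiar subadditive type; compare [6].

**Lemma 4.4.** *For $0<\alpha\le1/2$, the limit $F(\alpha)=\lim_nF_n(\alpha)$ exists, and it is unchanged if the torus is replaced by the cube. Moreover,*
$$
|F_n(\alpha)-F(\alpha)|\le C\alpha^{-10}n^{-1/(5d)} .
$$

*Proof.* The following applies to both domains. Call a dyadic cube $Q$ sufficient if $(1+a/2)\mu(Q)\ge|Q|$. Starting from the whole domain, split a cube as long as all its children are sufficient. Serve each final cube with its own points.

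A given cube of volume $z$ has an insufficient child with probability at most $Ce^{-ca^2z}$. So the resulting plan $\pi$ uses capacity at most $1+a/2$ and satisfies
$$
E\int|x-y|^4\,d\pi\le Ca^{-8}n .
$$
Let $w$ be optimal in (2.2) and let $\phi=\phi_w$. Points with $w_i>0$ are saturated, and $\phi\ge w_i$ on their cells. Therefore
$$
\int w(y)^2\,d\pi\le\frac{1+a/2}{1+a}\int\phi^2 .
$$
Since $\phi(x)\le w(y)+\frac12|x-y|^2$, Minkowski's inequality gives
$$
\|\phi\|_2\le(1-a/8)\|\phi\|_2+\Big(\int|x-y|^4d\pi\Big)^{1/2}.
$$
Thus $E\int\phi^2\le Ca^{-10}n$.

For $\Theta\ge1$, define $\mathcal K^\Theta$ as the maximum in (2.2) with $\phi_w$ replaced by $\min(\phi_w,\Theta)$. Then
$$
0\le\mathcal K_n(\alpha)-\mathcal K^\Theta\le\Theta^{-1}\int\phi^2 .
$$
The functional $\mathcal K^\Theta$ makes sense for any configuration in any region. Adding a point changes it by at most $2\Theta$, because that point may be given weight $\Theta$. If the region is cut into boxes and the points within $\sqrt{2\Theta}$ of the walls are deleted, it becomes additive over the boxes.

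For Poisson samples, it follows that $E\mathcal K^\Theta/n$ is within $C\Theta^{3/2}/L$ of a limit common to the cube and the torus. Passing to exactly $n$ points costs $C\Theta n^{-1/2}$. For $n'\ge n$, we conclude that the normalized costs with $n$ and $n'$ points, in either domain, differ by at most
$$
C\big(\Theta^{3/2}L^{-1}+\Theta n^{-1/2}+a^{-10}\Theta^{-1}\big).
$$
Take $\Theta=L^{1/5}$. ∎

We can now prove the main result.

**Theorem 4.5.** *If $\alpha\to0$ and $n\alpha^2\to\infty$, then (1.2) holds. If $d=2$, then $\kappa_2=1/(4\pi)$ and, for every fixed $t>1$,*
$$
F_n(\alpha)-F_n(t\alpha)\to\frac{\log t}{2\pi}.
$$
*The same statements hold as $\alpha\to0$ with $F$ in place of $F_n$. For $d\ge3$, $F_n(0)$ is then replaced by $F(0+)$, which is finite and equals $\lim_nF_n(0)$.*

*Proof.* For $d=1$, Lemma 3.1 and (2.7) give
$$
F_n(\alpha)=2(1+a)^2\int_\alpha^1E\psi^b(0)\,db .
$$
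By Lemma 4.1 and dominated convergence, this is asymptotic to $\kappa_1\alpha^{-2}$.

Let $d\ge2$. Suppose first that $n\le\alpha^{-K}$ for some fixed $K$. The event excluded in Theorem 3.5 is negligible in expectation, because $\mathcal K_n/n$ and $\Lambda_n/n$ are always at most $Cn^2$. Theorem 3.6 gives
$$
F_n(0)-F_n(\alpha)=\frac{2E\Lambda_n(\alpha)}n+O(\alpha\varepsilon_n)=2\int_0^\alpha E\psi^b(0)\,db+O(\alpha\varepsilon_n).\tag{4.4}
$$

For $d=3$, the claim follows from Lemma 4.1. For $d=4$, it follows from Lemma 4.2, since $\varepsilon_n=o(\log n)$ and $2\varsigma=1/(\pi\sqrt2)$.

For $d\ge5$, Theorem 3.5 and the definition of $\mathcal G$ give $\max_i|w_i^0|\le Cr^2$. Using the weights $w^0+Cr^2\ge0$ in (2.2), we get $\mathcal K_n(0)-\mathcal K_n(\alpha)\le Canr^2$. This is the upper bound. The lower bound is Lemma 4.3.

For $d=2$, (4.4) and Lemma 4.1 give $F_n(\alpha)-F_n(t\alpha)\to2\kappa_2\log t$. Together with (2.3), they also give
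$$
F_n(\alpha)=\Big(\frac1{4\pi}-\kappa_2\Big)\log n+2\kappa_2\log\frac1\alpha+o(\log n).
$$
Take $n=\lceil\alpha^{-K}\rceil$. By Lemma 4.4, the left side is $F(\alpha)+o(1)$ for every $K\ge120$. This is possible for two different values of $K$ only if $\kappa_2=1/(4\pi)$.

It remains to remove the restriction on $n$. Fix $K=60d$. By Lemma 4.4,
$$
F_n(b)=F(b)+O(b^2)\qquad\text{whenever }n\ge b^{-K}.\tag{4.5}
$$
For $d\le2$, the results already proved at $n=\lceil\alpha^{-K}\rceil$ pass by (4.5) to $F$, and then to all larger $n$.

For $d=3,4$, let $f(\alpha)$ be the right side of (1.2). Taking $n=\lceil b^{-K}\rceil$, we obtain
$$
F(b)-F(2b)\sim f(2b)-f(b)\qquad\text{as }b\to0.
$$
Summing over dyadic $b$ shows that $F(0+)$ is finite and that $F(0+)-F(b)\sim f(b)$. Now put $b_n=n^{-1/K}$. The case already treated gives $F_n(0)-F_n(b_n)\sim f(b_n)$. By (4.5),
$$
F_n(0)=F(0+)+o(f(b_n)).
$$
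For $\alpha\ge b_n$, one more use of (4.5) gives $F_n(0)-F_n(\alpha)\sim f(\alpha)$.

For $d\ge5$, the same summation gives $F(0+)-F(b)\le Cf(b)$ and $F_n(0)=F(0+)+O(f(b_n))$, hence the upper bound. Lemma 4.3 gives the lower bound for all $n\ge\alpha^{-2}$, and therefore also for $F$. ∎

Our last result concerns the window in which the length $\alpha^{-2/d}$ is comparable to the side of the torus.

**Theorem 4.6.** *If $d\le3$, then (1.4) holds as convergence of processes in $b$, uniformly on compact subsets of $[0,\infty)$.*

*Proof.* Put $\alpha=b/\sqrt n$. The left side of (1.4) equals $2L^{-2}(\mathcal K_n(0)-\mathcal K_n(\alpha))$. By scaling,
$$
L^{-2}\Lambda_n(\alpha)=\Lambda\big(b;L^{d/2-2}h_r(L\,\cdot)\big),
$$
where the right side is computed on the unit torus.

For $d=2,3$, Theorem 3.6 allows us to replace $\mathcal K_n(0)-\mathcal K_n(\alpha)$ by $\Lambda_n(\alpha)$. After division by $L^2$, the error is $O(bL^{d/2-2}\varepsilon_n)$, which tends to zero. For $d=1$, Lemma 3.1 bounds the error by $C\alpha L^{-2}\mathcal K_n(0)$, which tends to zero in probability by (1.1).

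Finally, adding constants to test functions shows that $|\Lambda(b;f)-\Lambda(b;f')|\le b\|f-f'\|_\infty$ on the unit torus. The result follows from Lemma 4.1(iii) and the continuous mapping theorem. ∎
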